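\documentclass[10pt]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{shelahthm}{Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}[proposition]{Observation}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Add}{Add}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cont}{\mathfrak{c}}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\begin{document}
\title{Open sets and singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Shelah proved that if the number $o(X)$ of open subsets of a Hausdorff space satisfies $\beth_2\leq o(X)<o(X)^{\aleph_0}$, then $0^\#$ exists. We show that such spaces cannot be ruled out in ZFC. Relative to a supercompact cardinal, $o(X)$ can have countable cofinality and exceed any prescribed $\beth_\alpha$, even when points are separated by clopen sets. The spaces are built from trees, and the trees are found by Eisworth's method of successive refinement. For Urysohn spaces we determine the exact strength of a counterexample: it is that of a singular cardinal $\nu$ of uncountable cofinality $\theta$ with $\nu^\theta>\nu^{+\omega}$ and $\alpha^\theta<\nu$ for all $\alpha<\nu$.
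\end{abstract}
\maketitle

\section{Introduction}

Eisworth~\cite{eisworth} has recently derived Shelah's cov vs.\ pp theorem from an elementary principle. Suppose an object always has a few refinements such that, at almost every coordinate, one of them is smaller than the object itself. Iterating produces a small tree of refinements, and at a typical coordinate this tree contains an infinite decreasing sequence. This paper applies the principle to a counting problem in general topology, and the outcome is that the problem is governed by the arithmetic of singular cardinals of uncountable cofinality.

We begin with the quantity to be counted.

\begin{definition}
  For a topological space $X$, let $o(X)$ be the number of open (equivalently, closed) subsets of $X$. If $Y\subseteq X$, then $o(Y)$ refers to the subspace topology. An infinite cardinal $\mu$ is an \emph{$\omega$-power} if $\mu^{\aleph_0}=\mu$.
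\end{definition}

The study of the possible values of $o(X)$ goes back to de Groot~\cite{degroot}. Whether $o(X)$ is an $\omega$-power for every infinite Hausdorff space is a problem of Hajnal and Juh\'asz; see~\cite{hjopen} and~\cite{juhasztwo}, and see~\cite{juhaszbook} for background on cardinal functions. We will be concerned with two stronger separation properties as well. A space is \emph{Urysohn} if distinct points have neighborhoods with disjoint closures, and it is \emph{totally separated} if any two points are separated by a clopen set. Totally separated spaces are Urysohn, and Urysohn spaces are Hausdorff.

To see why $\omega$-powers arise, call a family $\langle Y_i:i\in I\rangle$ of subsets of $X$ \emph{separated} if each $Y_i$ lies in an open set that misses $Y_j$ for all $j\neq i$. The union of such a family is the topological sum of its members, and so we have the following.

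\begin{observation}
  \label{products}
  If $Y\subseteq Z$, then $o(Y)\leq o(Z)$. For any family $\langle Y_i:i\in I\rangle$ of subsets of a space,
  $$o\Bigl(\bigcup_{i\in I}Y_i\Bigr)\leq\prod_{i\in I}o(Y_i),$$
  and equality holds if the family is separated. In particular, $o(X)\geq 2^{|D|}$ whenever $D\subseteq X$ is discrete.
\end{observation}

Infinite products tend to be $\omega$-powers, and Hausdorff spaces are rich in separated families. Shelah~\cite{shelahremarks} pushed this line of thought a long way. He showed in ZFC that the number of ideals of an infinite Boolean algebra is an $\omega$-power, and for Hausdorff spaces he obtained the following result, which is the point of departure for our work.

\begin{shelahthm}[Shelah]
  If $X$ is a Hausdorff space, $o(X)\geq\beth_2$, and $o(X)$ is not an $\omega$-power, then $0^\#$ exists.
\end{shelahthm}

The theorem leaves open whether such a space can exist at all. One might hope that pcf theory would remove the appeal to the covering lemma. This did happen for a related problem about topologies with a small base~\cite{shelahbase}, where a cardinal arithmetic hypothesis was eliminated by the Revised GCH. We show that it cannot happen here. The relevant cardinals are the following.

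\begin{definition}
  A cardinal $\nu$ is \emph{suitable} if it is singular, its cofinality $\theta$ is uncountable, and $\alpha^\theta<\nu$ for every cardinal $\alpha<\nu$.
\end{definition}

Every singular strong limit cardinal of uncountable cofinality is suitable. Theorem~\ref{realization} says that if $\nu$ is suitable of cofinality $\theta$, $2^\theta=\theta^+$, and $\nu\leq2^{\theta^+}$, then \emph{every} cardinal in the interval $(\nu,\nu^\theta]$ is the number of open sets of a totally separated space. When this interval contains $\nu^{+\omega}$, we obtain a space for which $o(X)$ has countable cofinality. Theorem~\ref{necessity} is a converse: if $o(X)$ is not an $\omega$-power, and $X$ is either Urysohn or a Hausdorff space with $o(X)\geq\beth_2$, then
$$\nu^{+\omega}\leq o(X)<\nu^{\cf(\nu)}$$
for some suitable $\nu$. Together these give an equiconsistency for Urysohn spaces (Theorem~\ref{equiconsistency}) and counterexamples above any prescribed $\beth_\alpha$ (Theorem~\ref{large}).

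We will use Hajnal's free set theorem~\cite{hajnal} in the following form: if $\chi$ is infinite, $|S|>\chi^+$, and $f:S\rightarrow[S]^{\leq\chi}$, then there is an $S'\subseteq S$ of cardinality $|S|$ such that $y\notin f(x)$ for all distinct $x,y\in S'$. We also use two standard facts about cardinal arithmetic from Chapter~5 of~\cite{jech}. First, the product of an increasing sequence of cardinals of length $\cf(\nu)$ with limit $\nu$ is $\nu^{\cf(\nu)}$. Second, if $\kappa$ is infinite and $\alpha^\kappa<\nu$ for all $\alpha<\nu$, then $\nu^\kappa=\nu$ when $\cf(\nu)>\kappa$, and $\nu^\kappa=\nu^{\cf(\nu)}$ otherwise. We write $\cont$ for $2^{\aleph_0}$.

Section~\ref{sec:trees} uses refinements to produce trees with a prescribed number of branches. Section~\ref{sec:topologies} contains the main construction, which turns such a tree into a topology with one open set for each branch. Section~\ref{sec:characterizing} proves the converse and draws the consistency results.

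\section{Trees from refinements}
\label{sec:trees}

Throughout this section and the next, $\nu$ is a suitable cardinal of cofinality $\theta$. Note that $2^\theta<\nu$.

\begin{definition}
  By a \emph{tree} we mean a nonempty set $T$ of functions, each having an ordinal less than $\theta$ as its domain, that is closed under restriction to smaller ordinals.
  \begin{enumerate}
    \item For $\xi<\theta$, the \emph{level} $T_\xi$ consists of the members of $T$ with domain $\xi$.
    \item A \emph{branch} of $T$ is a function $b$ with domain $\theta$ such that $b\rest\xi\in T$ for all $\xi<\theta$. The set of branches is denoted by $[T]$.
    \item $T$ is \emph{thin} if $|T_\xi|<\nu$ for all $\xi<\theta$.
  \end{enumerate}
\end{definition}

We need thin trees whose number of branches is exactly a given cardinal. Such trees were first obtained by Shelah for strong limit $\nu$; see~\cite{shelahmodels}, Chapter~II of~\cite{cardarith}, and the discussion in~\cite{shelahbase}. Our $\nu$ will not be a strong limit, and the refinement method gives a short direct proof in the generality we require.

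Fix an increasing sequence $\langle\nu_\zeta:\zeta<\theta\rangle$ of infinite cardinals with limit $\nu$, and let
$$T^*=\bigcup_{\xi<\theta}\ \prod_{\zeta<\xi}\nu_\zeta.$$
This tree is thin because $|T^*_\xi|\leq\nu_\xi^\theta<\nu$, and it has $\nu^\theta$ branches. Fix also a well-ordering $\prec$ of $T^*$ and a cardinal $\mu$ with $\nu<\mu\leq\nu^\theta$.

\begin{definition}
  A tree $T\subseteq T^*$ is \emph{wide} if it has at least $\mu$ branches. For wide trees $T'\subseteq T$, let
  $$S(T',T)=\{\xi<\theta:\otp(T'_\xi,\prec)<\otp(T_\xi,\prec)\}.$$
  A sequence $\langle T^n:n<\omega\rangle$ of wide subtrees of $T$ \emph{reduces} $T$ if $\bigcup_{n<\omega}S(T^n,T)$ contains a final segment of $\theta$.
\end{definition}

Different levels may be made smaller by different subtrees, and there is no way to merge those subtrees into one. The next lemma shows that no merging is necessary. Its proof is the argument of Eisworth's tree covering lemma~\cite[Lemma~2.4]{eisworth}, with levels of trees in place of cells of partitions.

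\begin{lemma}[Shrinking lemma]
  \label{shrinking}
  There is a wide tree that is not reduced by any sequence of wide subtrees.
\end{lemma}
\begin{proof}
  Suppose not. Starting from $T^{\langle\rangle}=T^*$, choose wide trees $T^s$ and ordinals $\xi_s<\theta$ for $s\in{}^{<\omega}\omega$ such that $T^{s^\smallfrown\langle n\rangle}\subseteq T^s$ and
  $$[\xi_s,\theta)\subseteq\bigcup_{n<\omega}S(T^{s^\smallfrown\langle n\rangle},T^s).$$
  As $\theta$ is regular and uncountable, some $\xi<\theta$ exceeds every $\xi_s$. Each $s$ then has an immediate successor at which the order type of level $\xi$ is strictly smaller. Following such successors from the root gives an infinite decreasing sequence of ordinals.
\end{proof}

A tree that cannot be reduced has no branches to spare. The count that shows this is of the kind used by Galvin and Hajnal~\cite{galvinhajnal}.

\begin{proposition}
  \label{exacttree}
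  For every cardinal $\mu$ with $\nu<\mu\leq\nu^\theta$, there is a thin tree with exactly $\mu$ branches.
\end{proposition}
\begin{proof}
  Assume first that $\cf(\mu)>2^\theta$, and let $T\subseteq T^*$ be as in Lemma~\ref{shrinking}. Let $J$ consist of those subsets of $\theta$ that can be covered by a bounded set together with countably many sets $S(T',T)$, where $T'\subseteq T$ is wide. Then $J$ is an ideal containing the bounded sets, and $\theta\notin J$ by the choice of $T$. For $b,c\in[T]$, put
  $$A(c,b)=\{\xi<\theta:c\rest\xi\prec b\rest\xi\}
  \quad\text{and}\quad
  D_b=\{c\in[T]:A(c,b)\notin J\}.$$

  We claim that $|D_b|<\mu$. Otherwise, since $\cf(\mu)>2^\theta$, there are a set $A\notin J$ and a set $C\subseteq[T]$ of cardinality $\mu$ with $A(c,b)=A$ for all $c\in C$. The tree
  $$T'=\{c\rest\xi:c\in C,\ \xi<\theta\}$$
  is wide. For $\xi\in A$, its level $T'_\xi$ is contained in the proper initial segment of $(T_\xi,\prec)$ below $b\rest\xi$. Thus $A\subseteq S(T',T)$, and so $A\in J$, a contradiction.

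  If $b$ and $c$ are distinct branches, then $A(c,b)\cup A(b,c)$ contains a final segment of $\theta$, and therefore $c\in D_b$ or $b\in D_c$. Now suppose $|[T]|>\mu$. Choose $B\subseteq[T]$ of cardinality $\mu$ and a branch $c$ outside $B\cup\bigcup_{b\in B}D_b$. Then $B\subseteq D_c$, contrary to the claim. Hence $|[T]|=\mu$.

  If $\cf(\mu)\leq2^\theta$, then $\mu$ is the limit of a sequence $\langle\mu_i:i<\cf(\mu)\rangle$ of successor cardinals greater than $\nu$. By the first case, there are trees $T^i\subseteq T^*$ with exactly $\mu_i$ branches. Let
  $$T=\{\varnothing\}\cup\{\langle i\rangle^\smallfrown t:i<\cf(\mu),\ t\in T^i\}.$$
  Level $1+\xi$ of $T$ has cardinality at most $2^\theta\cdot|T^*_\xi|<\nu$, and the number of branches of $T$ is $\sum_i\mu_i=\mu$.
\end{proof}

\section{Topologies from trees}
\label{sec:topologies}

We now attach a closed set to each branch of a tree. It is easy to make these sets distinct. The difficulty is that countably many of them can usually be combined into a new closed set, and then there are $\mu^{\aleph_0}$ closed sets rather than $\mu$. We prevent this by arranging the space in $\theta$ layers, in such a way that a closed set which follows infinitely many branches arbitrarily high must contain all sufficiently high layers. Layered spaces in which large sets cannot be kept apart also appear in the work of Roitman~\cite{roitman} and of Kunen and Roitman~\cite{kunenroitman} on attaining the spread.

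For the rest of the section, assume in addition that
$$2^\theta=\theta^+\quad\text{and}\quad\nu\leq2^{\theta^+}.$$
A set is \emph{small} if it has cardinality at most $\theta$, and \emph{large} otherwise. The letter $s$ ranges over finite partial functions from $\theta$ to $2$, and
$$N_s=\{x\in{}^\theta2:s\subseteq x\}.$$
The layers are provided by a diagonalization in the manner of Hajnal and Juh\'asz~\cite{hjlindelof}.

\begin{lemma}
  \label{layers}
  For each $\xi<\theta$ there is a set $L_\xi\subseteq{}^\theta2$ of cardinality $\theta^+$ with the following properties:
  \begin{enumerate}
    \item every $x\in L_\xi$ vanishes on $\xi$ and has $x(\xi)=1$;
    \item for every large $Z\subseteq L_\xi$ there is an ordinal $e(Z)<\theta$ such that $Z\cap N_s$ is large whenever $\dom(s)\cap e(Z)=\varnothing$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  There are $2^\theta=\theta^+$ sequences $\langle s_\eta:\eta<\theta\rangle$ such that $\dom(s_\eta)\cap\eta=\varnothing$ for all $\eta$. List them as $\langle s^\beta_\eta:\eta<\theta\rangle$ for $\beta<\theta^+$. We choose points $x_\alpha$ satisfying (1), by recursion on $\alpha<\theta^+$, so that for each $\beta<\alpha$ the point $x_\alpha$ differs from $x_\beta$ and extends some $s^\beta_\eta$.

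  The point $x_0$ is arbitrary subject to (1). For $\alpha>0$, enumerate $\alpha$ as $\{\beta_i:i<\theta\}$, allowing repetitions, and build an increasing sequence $\langle p_i:i<\theta\rangle$ in ${}^{<\theta}2$. Let $p_0$ be the function on $\xi+1$ prescribed by (1), and take unions at limits, which is possible since $\theta$ is regular. If $p_i$ has domain $\eta$, extend it to include $s^{\beta_i}_\eta$, and then add one more value that disagrees with $x_{\beta_i}$. The result is $p_{i+1}$. Let $x_\alpha=\bigcup_{i<\theta}p_i$, and finally let $L_\xi=\{x_\alpha:\alpha<\theta^+\}$.

  Suppose (2) fails for $Z$. Then there is a $\beta$ such that $Z\cap N_{s^\beta_\eta}$ is small for every $\eta<\theta$. But
  $$Z\subseteq\{x_\alpha:\alpha\leq\beta\}\cup\bigcup_{\eta<\theta}(Z\cap N_{s^\beta_\eta}),$$
  so $Z$ is small, a contradiction.
\end{proof}

The sets $L_\xi$ are pairwise disjoint by (1). Put
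$$X=\bigcup_{\xi<\theta}L_\xi,\qquad X_{<\xi}=\bigcup_{\zeta<\xi}L_\zeta,\qquad X_{\geq\xi}=X\setminus X_{<\xi}.$$
Since $2^\theta=\theta^+$, the set $X$ has exactly $\theta^+$ small subsets. For the same reason ${}^{<\theta^+}2$ has cardinality $\theta^+$. Identifying $L_\xi$ with this set and considering its maximal chains, we obtain $2^{\theta^+}$ large subsets of $L_\xi$ with pairwise small intersections.

\begin{definition}
  Let $T$ be a thin tree. For each $\xi<\theta$, choose large sets $Y_t\subseteq L_\xi$ for $t\in T_\xi$ with pairwise small intersections; this is possible because $|T_\xi|<\nu\leq2^{\theta^+}$. For finite $u\subseteq[T]$, let
  $$F_u=\bigcup_{b\in u}\ \bigcup_{\xi<\theta}Y_{b\rest\xi}.$$
  The space $X(T)$ is the set $X$ with the topology whose basic open sets are
  $$(N_s\cap X)\setminus F_u.$$
\end{definition}

The nonempty intersection of two basic sets is basic, so this does define a topology. It refines the product topology, and therefore $X(T)$ is totally separated. Each $F_u$ is closed, and
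\begin{equation}
  \label{onbranch}
  Y_t\cap F_u\text{ is large}\Longleftrightarrow t\subseteq b\text{ for some }b\in u.
\end{equation}
In particular, the sets $F_{\{b\}}$ for $b\in[T]$ are distinct, so $o(X(T))\geq|[T]|$.

The upper bound takes two steps. We first count the closed subsets of a single layer.

\begin{lemma}
  \label{traces}
  In the space $X(T)$, we have $o(L_\xi)<\nu$ for every $\xi<\theta$, and $o(Y_t)\leq\theta^+$ for every $t\in T$.
\end{lemma}
\begin{proof}
  Let $F$ be closed. For each $s$, let $\mathcal U_s$ be the collection of finite $u\subseteq[T]$ with $F\cap N_s\subseteq F_u$, and put
  $$E_s=\bigcap_{u\in\mathcal U_s}F_u,$$
  where $E_s=X$ if $\mathcal U_s$ is empty. Clearly $F\cap N_s\subseteq E_s$. If $x\in X\setminus F$, then some basic neighborhood $(N_s\cap X)\setminus F_u$ of $x$ misses $F$, and so $x\in N_s\setminus E_s$. Consequently,
  \begin{equation}
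    \label{recover}
    F=\bigcap_s\bigl((X\setminus N_s)\cup E_s\bigr).
  \end{equation}

  Fix $\xi<\theta$, and write $u_\xi=\{b\rest\xi:b\in u\}$. Suppose $\mathcal U_s$ is nonempty, and let $r=\bigcap_{u\in\mathcal U_s}u_\xi$. The sets $u_\xi$ are finite, so $r=u^0_\xi\cap\dots\cap u^m_\xi$ for some $u^0,\dots,u^m\in\mathcal U_s$. The set $E_s\cap L_\xi$ contains $\bigcup_{t\in r}Y_t$. Any other point of $E_s\cap L_\xi$ lies in each $F_{u^i}$, and hence lies in $Y_t\cap Y_{t'}$ for two distinct members $t,t'$ of the finite set $u^0_\xi\cup\dots\cup u^m_\xi$. Thus $E_s\cap L_\xi$ is the union of $\bigcup_{t\in r}Y_t$ and a small set.

  It follows that, as $F$ and $s$ vary, there are at most $|T_\xi|+\theta^+$ possibilities for $E_s\cap L_\xi$. For $t\in T_\xi$, the set $E_s\cap Y_t$ is either small or all of $Y_t$, so there are at most $\theta^+$ possibilities for it. There are $\theta$ functions $s$, and so (\ref{recover}) gives
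  $$o(L_\xi)\leq(|T_\xi|+\theta^+)^\theta<\nu
  \quad\text{and}\quad
  o(Y_t)\leq(\theta^+)^\theta=\theta^+.\qedhere$$
\end{proof}

The second step is the heart of the construction. It says that on a final segment of the layers, a closed set is either everything or is carried by finitely many branches.

\begin{lemma}[Dichotomy for closed sets]
  \label{dichotomy}
  If $F$ is closed in $X(T)$, then there is a $\xi<\theta$ such that either
  \begin{enumerate}
    \item $X_{\geq\xi}\subseteq F$, or
    \item $(F\cap X_{\geq\xi})\setminus F_u$ is small for some finite $u\subseteq[T]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Assume that (1) fails for every $\xi$. Let us say that $\langle(\eta_n,\mathcal Z_n):n<\omega\rangle$ is a \emph{block sequence} if
  \begin{itemize}
    \item $\langle\eta_n:n<\omega\rangle$ is an increasing sequence of ordinals below $\theta$,
    \item $\mathcal Z_n$ is a finite family of large subsets of $F$, and
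    \item each $Z\in\mathcal Z_n$ is contained in some $L_\xi$ with $\xi\geq\eta_n$, and $e(Z)\leq\eta_{n+1}$.
  \end{itemize}
  We first prove the following statement.
  \begin{equation}
    \label{blocks}
    \parbox{0.82\textwidth}{For every block sequence there is a finite $v\subseteq[T]$ such that, for all sufficiently large $n$, the set $Z\cap F_v$ is large for every $Z\in\mathcal Z_n$.}
  \end{equation}
  Let $\delta=\sup_n\eta_n<\theta$. By assumption there is a point $y\in X_{\geq\delta}\setminus F$. Choose a basic neighborhood $(N_s\cap X)\setminus F_v$ of $y$ that misses $F$, so that $F\cap N_s\subseteq F_v$. The point $y$ vanishes on $\delta$, so $s\rest\delta$ takes only the value $0$.

  Let $n$ be so large that $\dom(s)\cap\delta\subseteq\eta_n$, and let $Z\in\mathcal Z_n$. The members of $Z$ vanish on $\eta_n$, so all of them extend $s\rest\delta$. The domain of the remaining part of $s$ is disjoint from $\delta$, and hence from $e(Z)$. By Lemma~\ref{layers}, the set $Z\cap N_s$ is large. It is contained in $F_v$, and this proves (\ref{blocks}).

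  Now let
  $$A=\{t\in T:F\cap Y_t\text{ is large}\},$$
  and write $A_{\geq\xi}$ for the set of $t\in A$ with $\dom(t)\geq\xi$. We claim that for some $\xi_0<\theta$ there is a finite bound on the sizes of the antichains in $A_{\geq\xi_0}$. If not, we can recursively choose ordinals $\eta_n$ and antichains $a_n\subseteq A_{\geq\eta_n}$ of size $n$ so that the families
  $$\mathcal Z_n=\{F\cap Y_t:t\in a_n\}$$
  form a block sequence. Let $v$ be given by (\ref{blocks}). For all large $n$, every member of $a_n$ lies on a branch from $v$, by (\ref{onbranch}). A branch contains at most one member of an antichain, so $n\leq|v|$ for all large $n$, which is absurd.

  By Dilworth's theorem~\cite{dilworth}, a partial order whose antichains have bounded finite size is a union of finitely many chains. Apply this to $A_{\geq\xi_0}$. Each of the resulting chains either occupies a bounded set of levels or has a branch of $T$ as its union. Hence there are a $\xi_1\geq\xi_0$ and a finite $u\subseteq[T]$ such that
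  \begin{equation}
    \label{carried}
    t\in A_{\geq\xi_1}\Longrightarrow Y_t\subseteq F_u.
  \end{equation}

  Finally, put $Z_\xi=(F\cap L_\xi)\setminus F_u$, and suppose that $Z_\xi$ is large for unboundedly many $\xi<\theta$. Then there is a block sequence in which each $\mathcal Z_n$ consists of one such set $Z_\xi$ with $\xi\geq\xi_1$. By (\ref{blocks}), there are a finite $v$ and a $\xi\geq\xi_1$ such that $Z_\xi\cap F_v$ is large. It follows that $Z_\xi\cap Y_t$ is large for some $t\in T_\xi$. This $t$ belongs to $A_{\geq\xi_1}$, so $Y_t\subseteq F_u$ by (\ref{carried}), whereas $Z_\xi$ is disjoint from $F_u$. This contradiction shows that $Z_\xi$ is small for all $\xi$ beyond some $\xi_2<\theta$. A union of $\theta$ small sets is small, so (2) holds at $\xi_2+1$.
\end{proof}

We can now put the pieces together.

\begin{theorem}
  \label{realization}
  Suppose $\nu$ is a suitable cardinal of cofinality $\theta$, $2^\theta=\theta^+$, and $\nu\leq2^{\theta^+}$. Then for every cardinal $\mu$ with $\nu<\mu\leq\nu^\theta$, there is a totally separated space of cardinality $\theta^+$ with exactly $\mu$ open sets.
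\end{theorem}
\begin{proof}
  By Proposition~\ref{exacttree}, there is a thin tree $T$ with exactly $\mu$ branches. We have seen that $X(T)$ is totally separated and that $o(X(T))\geq\mu$.

  Fix $\xi<\theta$. Since $\cf(\nu)=\theta$, Lemma~\ref{traces} shows that the cardinals $o(L_\zeta)$ for $\zeta<\xi$ are bounded below $\nu$. By Observation~\ref{products} and the suitability of $\nu$,
  $$o(X_{<\xi})\leq\prod_{\zeta<\xi}o(L_\zeta)<\nu.$$
  In the same way, $o(F_u)\leq(\theta^+)^\theta=\theta^+$ for every finite $u\subseteq[T]$.

  A closed set satisfying alternative (1) of Lemma~\ref{dichotomy} is determined by $\xi$ and its trace on $X_{<\xi}$, so there are at most $\nu$ such sets. A closed set satisfying alternative (2) is the union of its trace on some $X_{<\xi}$, its trace on some $F_u$, and a small set. There are at most $\nu$ choices for the first of these, $\mu\cdot\theta^+$ for the second, and $\theta^+$ for the third. Thus $o(X(T))=\mu$.
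\end{proof}

\section{Characterizing counterexamples}
\label{sec:characterizing}

We turn to the converse. Its overall plan, which is to reduce to a space that is locally small and then count, comes from the work of Hajnal and Juh\'asz~\cite{hjopen} and Shelah~\cite{shelahremarks}. We give a complete proof because we need the precise arithmetical conclusion. The following lemma is a standard computation.

\begin{lemma}
  \label{jumps}
  Let $\chi$ be an infinite cardinal.
  \begin{enumerate}
    \item If $\kappa$ is infinite and $2^\kappa\leq\chi<\chi^\kappa$, then there is a singular $\nu\leq\chi$ such that $\cf(\nu)\leq\kappa$, $\nu^{\cf(\nu)}=\chi^\kappa$, and $\alpha^\kappa<\nu$ for all $\alpha<\nu$.
    \item The set $\{\chi^\kappa:\kappa\geq\aleph_0\text{ and }2^\kappa\leq\chi\}$ is finite.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), let $\nu=\nu(\kappa)$ be least with $\nu^\kappa>\chi$. Then $2^\kappa<\nu\leq\chi$. If $\alpha<\nu\leq\alpha^\kappa$, then $\nu^\kappa\leq\alpha^\kappa\leq\chi$, which is false; so $\alpha^\kappa<\nu$ for all $\alpha<\nu$. Since $\nu^\kappa>\nu$, we have $\cf(\nu)\leq\kappa<\nu$ and $\nu^\kappa=\nu^{\cf(\nu)}$. Moreover, $\chi^\kappa\leq(\nu^\kappa)^\kappa=\nu^\kappa\leq\chi^\kappa$.

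  For (2), note that $\nu(\kappa)$ does not increase as $\kappa$ increases, so it takes only finitely many values. Each value of $\chi^\kappa$ other than $\chi$ is determined by $\nu(\kappa)$.
\end{proof}

\begin{theorem}
  \label{necessity}
  Let $X$ be an infinite Hausdorff space such that $o(X)$ is not an $\omega$-power. If $X$ is Urysohn, or if $o(X)\geq\beth_2$, then there is a suitable cardinal $\nu$ such that
  $$\nu^{+\omega}\leq o(X)<\nu^{\cf(\nu)}.$$
  No such $\nu$ is a strong limit cardinal.
\end{theorem}
\begin{proof}
  Let $\mu=o(X)$, and let $\lambda\leq\mu$ be least with $\lambda^{\aleph_0}>\mu$. An infinite Hausdorff space has an infinite discrete subspace, so $\cont\leq\mu$ and $\cont<\lambda$. By minimality, $\alpha^{\aleph_0}<\lambda$ for all $\alpha<\lambda$, and therefore $\cf(\lambda)=\aleph_0$. We will repeatedly use the fact that
  \begin{equation}
    \label{powers}
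    \text{every $\omega$-power that is at most $\mu$ is less than $\lambda$.}
  \end{equation}

  Suppose $\kappa$ is infinite, $2^\kappa\leq\chi<\lambda$, and $\chi^\kappa\geq\lambda$. Let $\nu$ be given by Lemma~\ref{jumps}(1). Then $\nu^{\aleph_0}<\lambda\leq\nu^{\cf(\nu)}$, so $\cf(\nu)$ is uncountable and $\nu$ is suitable. As $\lambda$ is a limit cardinal above $\nu$,
  $$\nu^{+\omega}\leq\lambda\leq\mu<\lambda^{\aleph_0}\leq\nu^{\cf(\nu)},$$
  and $\nu$ is as required. It therefore suffices to derive a contradiction from the assumption that, for all infinite $\kappa$,
  \begin{equation}
    \label{closed}
    2^\kappa\leq\chi<\lambda\Longrightarrow\chi^\kappa<\lambda.
  \end{equation}

  Fix an increasing sequence $\langle\lambda_n:n<\omega\rangle$ of infinite cardinals with limit $\lambda$. If $\mu\geq\beth_2$, then $2^\cont<\lambda$ by (\ref{powers}), and by (\ref{closed}) we may arrange that $\lambda_n^\cont=\lambda_n$ for all $n$. By Observation~\ref{products},
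  \begin{equation}
    \label{nosep}
    \text{no separated family $\langle A_n:n<\omega\rangle$ has $o(A_n)>\lambda_n$ for all $n$,}
  \end{equation}
  since such a family would give $\mu\geq\prod_n\lambda_n=\lambda^{\aleph_0}$. Let $P_n$ be the set of points all of whose open neighborhoods $G$ satisfy $o(G)>\lambda_n$. These sets decrease with $n$. Our first task is to show that one of them is finite, so suppose that all of them are infinite.

  Consider the case in which $X$ is Urysohn. We choose open sets $H_n$, each meeting every $P_m$ in an infinite set, starting with $H_0=X$. Given $H_n$, take two points of $H_n\cap P_n$ and open neighborhoods $U,V\subseteq H_n$ of them with disjoint closures. Then $H_n$ is the union of $H_n\setminus\overline U$ and $H_n\setminus\overline V$, so one of these, say the first, meets every $P_m$ in an infinite set. Put $A_n=U$ and $H_{n+1}=H_n\setminus\overline U$. The sets $A_n$ are open and pairwise disjoint, and $o(A_n)>\lambda_n$, contrary to (\ref{nosep}).

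  Now consider the case in which $\mu\geq\beth_2$. For each $k<\omega$, choose pairwise disjoint open sets $G_k^j$ for $j\leq k$, each of which meets $P_k$. Partition $X$ into \emph{cells} by declaring two points equivalent when they belong to the same sets $G^j_k$. There are at most $\cont$ cells, and each $G^j_k$ is a union of cells. Since $o(G^j_k)>\lambda_k=\lambda_k^\cont$, there is a cell $A^j_k\subseteq G^j_k$ with $o(A^j_k)>\lambda_k$.

  Let $I=\{(k,j):j\leq k<\omega\}$. The sets $S\subseteq I$ whose sections $\{j:(k,j)\in S\}$ have bounded size form a proper ideal, so there is an ultrafilter $\mathcal U$ on $I$ containing none of them. Call $(l,j)\in I$ \emph{heavy} if
  $$\{(k,i)\in I:A^i_k\subseteq G^j_l\}\in\mathcal U.$$
  For each $l$, at most one pair $(l,j)$ is heavy. We choose pairs $(k_n,j_n)$ that are not heavy, with $k_n$ increasing, so that the sets $A_n=A^{j_n}_{k_n}$ and $G_n=G^{j_n}_{k_n}$ satisfy $A_m\cap G_n=\varnothing$ whenever $m\neq n$. At stage $n$, the set
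  $$S=\{(k,i)\in I:A^i_k\cap G_m=\varnothing\text{ for all }m<n\}$$
  belongs to $\mathcal U$. Hence there is a $k_n$, larger than all earlier $k_m$, such that $(k_n,j)\in S$ for at least $n+2$ values of $j$. At most one of these pairs is heavy, and each of the $n$ earlier cells $A_m$ meets $G^j_{k_n}$ for at most one $j$. Some value of $j$ remains, and we take it as $j_n$. The family $\langle A_n:n<\omega\rangle$ again contradicts (\ref{nosep}).

  In both cases, then, some $P_n$ is finite. Deleting finitely many points does not change $\mu$, so we may assume that there is an infinite $\chi_0<\lambda$ such that every $x\in X$ has an open neighborhood $U_x$ with $o(U_x)\leq\chi_0$. Since points are closed, $|U_x|\leq\chi_0$. If $|X|>\chi_0^+$, then Hajnal's theorem applied to $x\mapsto U_x$ gives a discrete subspace of cardinality $|X|$, and $\mu=2^{|X|}$ is an $\omega$-power. Thus $|X|\leq\chi_0^+$.

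  Next we show that the cardinals $2^{|D|}$, for $D\subseteq X$ discrete, are bounded below $\lambda$. Each of them is less than $\lambda$, by (\ref{powers}). If they are unbounded, choose discrete sets $D_n$ of strictly increasing infinite cardinality such that $2^{|D_0|}>\chi_0$ and $2^{|D_n|}>\lambda_n$, and let $D=\bigcup_nD_n$. Each $U_x$ meets each $D_n$ in fewer than $|D_0|$ points, so $|U_x\cap D|\leq|D_0|$. As $|D|>|D_0|^+$, Hajnal's theorem gives a discrete subspace of cardinality $|D|$. Then $\lambda\leq2^{|D|}\leq\mu$, contrary to (\ref{powers}).

  We may therefore fix $\chi<\lambda$ such that $\chi\geq\chi_0^+$ and $2^{|D|}\leq\chi$ for every discrete $D\subseteq X$. Let $\mathcal C$ be the family of all nonempty sets $F\cap G$, where $F$ is closed and $G$ is an open subset of some $U_x$. For a given $x$ there are at most $o(U_x)^2$ such sets, so $|\mathcal C|\leq\chi$. Given a closed set $F$, choose a maximal disjoint family $\mathcal D\subseteq\mathcal C$ of relatively open subsets of $F$. By maximality, $F$ is the closure of $\bigcup\mathcal D$. Choosing a point from each member of $\mathcal D$ produces a discrete set, so $2^{|\mathcal D|}\leq\chi$. Consequently,
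  $$\mu\leq\chi\cdot\sup\{\chi^\kappa:\kappa\geq\aleph_0\text{ and }2^\kappa\leq\chi\}.$$
  By Lemma~\ref{jumps}(2) and (\ref{closed}), the right side is less than $\lambda$. This is the desired contradiction.

  For the last assertion, we use a theorem of Hajnal and Juh\'asz~\cite{hjdiscrete}: if $\nu$ is a singular strong limit cardinal, then every Hausdorff space of cardinality at least $\nu$ has a discrete subspace of cardinality $\nu$. If our $\nu$ were a strong limit, then $\nu\leq o(X)\leq2^{|X|}$ would force $|X|\geq\nu$, and so $o(X)\geq2^\nu\geq\nu^{\cf(\nu)}$, which is false.
\end{proof}

The extra hypotheses of Theorem~\ref{realization} can always be forced without disturbing $\nu$. The two theorems therefore meet.

\begin{theorem}
  \label{equiconsistency}
  The following statements are equiconsistent over ZFC:
  \begin{enumerate}
    \item There is an infinite totally separated space $X$ with $\cf(o(X))=\aleph_0$.
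    \item There is an infinite Urysohn space $X$ such that $o(X)$ is not an $\omega$-power.
    \item There is a suitable cardinal $\nu$ with $\nu^{\cf(\nu)}>\nu^{+\omega}$.
  \end{enumerate}
  More precisely, $(1)$ implies $(2)$, and $(2)$ implies $(3)$. If $\nu$ witnesses $(3)$, then there is a forcing extension, with no new sequences of ordinals of length $\cf(\nu)$, in which some totally separated space has exactly $\nu^{+\omega}$ open sets.
\end{theorem}
\begin{proof}
  By K\"onig's theorem, a cardinal of countable cofinality is not an $\omega$-power, so (1) implies (2). Theorem~\ref{necessity} shows that (2) implies (3).

  Suppose $\nu$ witnesses (3), and let $\theta=\cf(\nu)$. Force with $\Add(\theta^+,\nu)$, the partial functions from $\nu\times\theta^+$ to $2$ of cardinality at most $\theta$. This forcing adds no $\theta$-sequences of ordinals. It has the $(2^\theta)^+$-chain condition, so it preserves every cardinal greater than $2^\theta$. Hence $\nu$ remains suitable of cofinality $\theta$, and the cardinals $\nu^\theta$ and $\nu^{+\omega}$ are unchanged. In the extension $2^\theta=\theta^+$ and $2^{\theta^+}\geq\nu$, so Theorem~\ref{realization} applies with $\mu=\nu^{+\omega}$.
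\end{proof}

It remains to place the counterexample as high as we wish. Taking $\alpha=2$ in the next theorem gives the spaces whose existence was left open by Shelah's theorem.

\begin{theorem}
  \label{large}
  Suppose $\kappa$ is supercompact and $\alpha<\kappa$. Then there is a forcing extension containing a totally separated space $X$ such that $o(X)>\beth_\alpha$ and $\cf(o(X))=\aleph_0$.
\end{theorem}
\begin{proof}
  Let $\theta=\beth_\alpha^+$, an uncountable regular cardinal below $\kappa$. None of the forcing notions below adds a subset of $\theta$, so none of them changes $\beth_\alpha$ or $\theta$.

  By Laver's theorem~\cite{laver}, with the iteration started above $\theta$, we may assume that $\kappa$ remains supercompact after any $\kappa$-directed closed forcing. Add $\kappa^{+\omega+1}$ Cohen subsets of $\kappa$, so that $\kappa$ is supercompact and $2^\kappa>\kappa^{+\omega}$. By a theorem of Magidor~\cite{magidor}, there is now a forcing that preserves all cardinals, adds no subsets of $\theta$, and makes $\kappa$ a strong limit cardinal of cofinality $\theta$. In the resulting model $\kappa$ is suitable, and
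  $$\kappa^\theta=2^\kappa>\kappa^{+\omega}.$$
  Theorem~\ref{equiconsistency} provides a further extension, again with no new subsets of $\theta$, in which a totally separated space has exactly $\kappa^{+\omega}$ open sets.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Large cardinals enter Shelah's theorem for a reason. A Hausdorff topology can encode the branches of a tree of uncountable height without allowing countably many of them to be combined, and the refinement argument shows that the number of such branches can be any cardinal in $(\nu,\nu^{\cf(\nu)}]$. For Urysohn spaces, and for Hausdorff spaces with at least $\beth_2$ open sets, these intervals are the only places where $o(X)$ can fail to be an $\omega$-power. A failure of the singular cardinals hypothesis at countable cofinality does not suffice. Neither does one with a finite gap, nor one at a strong limit cardinal.

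We note the limits of what has been proved. For Hausdorff spaces with $o(X)\geq\beth_2$, Theorem~\ref{necessity} gives statement (3) of Theorem~\ref{equiconsistency} as a lower bound. Our construction matches this bound when the witness $\nu$ also satisfies $\cont\leq\cf(\nu)$, since then $\beth_2\leq2^{\cf(\nu)}<\nu$; we have not shown that this extra condition is harmless. We make no claims here about regular spaces, or about spaces below $\beth_2$ that are not Urysohn.

\end{document}
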